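\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sD{{\mathfrak D}}\def\sG{{\mathfrak G}}\def\sH{{\mathfrak H}}
\def\sL{{\mathfrak L}}\def\sN{{\mathfrak N}}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}\def\bB{{\mathbf B}}\def\dC{{\mathbb C}}
\def\ran{{\rm ran\,}}\def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}}\def\cdom{{\rm \overline{dom}\,}}
\def\gr{{\rm gr\,}}\def\comp{{\rm comp\,}}
\def\RE{{\rm Re\,}}\def\IM{{\rm Im\,}}
\def\uphar{{\upharpoonright\,}}
\def\wt{\widetilde}\def\wh{\widehat}\def\f{\varphi}
\def\op{{[\perp]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
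\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A complete description of compressions]
{A complete description of compressions of selfadjoint and maximal dissipative extensions of symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed symmetric operator in a Hilbert space and let $\cH_0$ be a subspace containing $\dom S$. We give necessary and sufficient conditions for two operators in $\cH_0$ to be the compressions of a maximal dissipative extension of $S$ and of its adjoint. The selfadjoint case is included. We do not assume that $S$ is regular, that the two operators are closed, or that the space is separable, and the codimension of $\cH_0$ is arbitrary.
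\end{abstract}
\maketitle

\section{Introduction}
\textit{Notations}. Hilbert spaces are complex and need not be separable. Subspaces are always closed, whereas linear manifolds need not be. We write $P_\sL$ for the orthogonal projection onto $\sL$, $\dotplus$ for direct sums and $\oplus$ for orthogonal sums. The dimension of a linear manifold is the Hilbert dimension of its closure, and dimensions are added as cardinal numbers. An \textit{operator range} is the range of an operator in $\bB(H_1,H_2)$, the space of bounded operators between two Hilbert spaces; this operator can be taken injective. A contraction $Z$ has the defect operator $D_Z=(I-Z^*Z)^{1/2}$ and the defect space $\sD_Z=\cran D_Z$.

For an operator $T$ in a Hilbert space $H$, $\gr T\subseteq H^2$ is its graph and
$n_\pm(T):=\dim (H\ominus\cran(T\pm iI))$.
We call $T$ \textit{dissipative} if $\IM(Tf,f)\ge0$ on $\dom T$, \textit{maximal dissipative} if in addition $\ran(T+iI)=H$, and \textit{symmetric} if both $T$ and $-T$ are dissipative. If $T$ or $-T$ is dissipative, the \textit{Hermitian part} $T^h$ is the restriction of $T$ to the linear manifold $\{f\in\dom T:\IM(Tf,f)=0\}$. Two operators form a \textit{dual pair} $\left<T,T_*\right>$ if $(Tf,g)=(f,T_*g)$ for all $f\in\dom T$, $g\in\dom T_*$.
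\vskip 0.3cm

Let $\cH=\cH_0\oplus\sL$ be a Hilbert space. The compression of an operator $B$ in $\cH$ is
\[
\comp B:=P_{\cH_0}B\uphar(\dom B\cap\cH_0).
\]
When $\dim\sL<\infty$, compression preserves selfadjointness (Stenger \cite{Stenger}) and maximal dissipativity (Nudelman \cite{Nud}). Versions for linear relations and Kre\u{\i}n spaces are in \cite{ADW,ACD}. \'Curgus and Dijksma \cite{CD} recently showed that these preservation properties, required of all linear relations, characterize finite codimension. Compressions of exit space extensions were expressed through the parameter in Kre\u{\i}n's resolvent formula by Dijksma and Langer \cite{DL} and, for a class of parameters, by Mogilevski\u{\i} \cite{Mog}.

We study the inverse problem. Throughout, $S$ is a closed symmetric operator in $\cH$ with $\dom S\subseteq\cH_0$, and
\[
S_0:=P_{\cH_0}S,\qquad \sN_{\pm i}:=\cH\ominus\ran(S\pm iI),\qquad \sL_i:=P_{\sN_i}\sL .
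\]
The problem is to find all pairs $\left<\comp\wt S,\comp\wt S^*\right>$, where $\wt S$ is a maximal dissipative or selfadjoint extension of $S$ in $\cH$.

The closest earlier work is that of Arlinski\u{\i} \cite{Arl}. There $\cH$ is separable, $\cH_0=\cdom S$, $\dim\sL=\infty$, and $S$ is \textit{regular}, which means that $S_0$ is closed. By \cite[Theorem 6.4]{Arl}, every \textit{closed} symmetric extension of $S_0$ is then the compression of a selfadjoint extension of $S$. If also $n_\pm(S_0)\ne0$, then \cite[Theorem 8.4]{Arl} states the corresponding result for dual pairs of \textit{closed} extensions $T,T_*$ such that $T$ and $-T_*$ are dissipative and have the same Hermitian domain.

Our aim is to solve the problem with none of these restrictions. Call an extension $T$ of $S_0$ in $\cH_0$ \textit{$S$-closed} if $T=P_{\cH_0}\wh T$ for some closed operator $\wh T\supseteq S$. The main result, Theorem \ref{main}, says that two extensions $T,T_*$ of $S_0$ are the compressions of a maximal dissipative extension of $S$ and of its adjoint \textit{if and only if}
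\begin{enumerate}
\item[(a)] $\left<T,T_*\right>$ is a dual pair, and $T$ and $-T_*$ are dissipative;
\item[(b)] $T^h=T_*^h$;
\item[(c)] $T$ and $T_*$ are $S$-closed;
\item[(d)] $n_+(T)+\dim\sL=n_-(T_*)+\dim\sL=\dim\sL$.
\end{enumerate}
If $T=T_*$, the extension can be chosen selfadjoint. For $\dim\sL<\infty$ condition (d) yields the theorems of Stenger and Nudelman. For separable $\cH$ and $\dim\sL=\infty$ it always holds.

Theorem \ref{crit} makes condition (c) explicit. For separable $\cH$ and $\dim\sL=\infty$ the outcome is as follows.
\begin{enumerate}
\item If $S$ is regular, then $T$ is $S$-closed exactly when $\gr T$ is an operator range.
\item More generally, if $P_{\sN_i}\uphar\sL$ is not compact, then $T$ is $S$-closed exactly when $\gr T=\gr S_0\dotplus\cR$ with an operator range $\cR$.
\item If $P_{\sN_i}\uphar\sL$ is compact, one must require in addition that $\gr S+\cR$ be closed.
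\end{enumerate}
If $S$ is not regular, then no compression is closed. Thus the two theorems of \cite{Arl} fail for every non-regular $S$. They become true again if the compressions are replaced by their closures (Corollary \ref{nonreg}).

The proof takes place in the Kre\u{\i}n space associated with $S$. As in \cite{Arl}, we use the parametrization of contractive $2\times2$ block operator matrices, and Lemma \ref{unit} is taken from that paper. The main new step is a perturbation of the closed operators in (c) that leaves $T$ and $T_*$ unchanged (Section \ref{pert}). It is needed even for regular $S$ and closed $T,T_*$. Remark \ref{gap} exhibits a pair that the construction in the proof of \cite[Theorem 8.4]{Arl} does not reach, and our argument does not rely on that theorem.

\section{Symmetric operators and Kre\u{\i}n spaces}
\subsection{Semidefinite subspaces}
We recall some standard facts, see \cite[Chapter 1]{AI}. A Kre\u{\i}n space is a Hilbert space $\cK$ with the form $[x,y]=(Jx,y)$, where $J=J^*=J^{-1}$. Put $\cK_\pm=\ker(J\mp I)$ and $x_\pm=P_{\cK_\pm}x$. The symbol $\op$ refers to the form, while $\perp$, $\oplus$, $\ominus$ refer to the Hilbert inner product.

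For a nonnegative or nonpositive linear manifold $\cP$, let $\cP^0$ be the set of its neutral vectors. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\cP^0=\cP\cap\cP^\op .
\end{equation}
Put $d_\pm(\cP):=\dim(\cK_\pm\cap\cP^\perp)$. A nonnegative subspace $\cP$ is the graph of a contraction from the subspace $P_{\cK_+}\cP$ into $\cK_-$, and it is maximal nonnegative if and only if $d_+(\cP)=0$. The same holds for nonpositive subspaces with the signs interchanged. Thus a maximal nonnegative subspace $\cM$ and its companion $\cM^\op$ have the form
\[
\cM=\{a+Ua:a\in\cK_+\},\qquad \cM^\op=\{U^*b+b:b\in\cK_-\}
\]
with a contraction $U\in\bB(\cK_+,\cK_-)$. We have $\cM=\cM^\op$ if and only if $U$ is unitary.

\subsection{The Kre\u{\i}n space of a symmetric operator}
Equip $\cH^2$ with $J\{f,f'\}=\{-if',if\}$. For $x=\{f,f'\}$ we have $[x,x]=2\IM(f',f)$. So dissipative operators have nonnegative graphs, and $\gr B^*=(\gr B)^\op$ for densely defined $B$. Since $\gr S$ is neutral, the subspace
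\[
\cK:=\cH^2\ominus(\gr S\oplus J\gr S)
\]
reduces $J$ and is a Kre\u{\i}n space. Moreover,
\[
(\gr S)^\op=\gr S\oplus\cK,\qquad \cK_\pm=\{\{\f,\pm i\f\}:\f\in\sN_{\pm i}\}.
\]
For subsets of $\cK$, the symbol $\op$ will be understood in $\cK$.

Let $Q$ be the orthogonal projection of $\cH^2$ onto $(\gr S)^\perp$. Put
\[
Kh:=Q\{0,h\}\quad(h\in\sL),\qquad \cN:=\ran K .
\]
Since $\sL\perp\dom S$, we have $\cN\subseteq\cK$. The contraction $K$ is injective because $S$ is an operator. For $x=\{f,f'\}\in\cK$ we have $[x,Kh]=i(f,h)$, and the first component of $Kh$ lies in $\dom S$. Hence
\begin{equation}\label{Nperp}
\cN\subseteq\cN^\op=\cK\cap(\cH_0\times\cH).
\end{equation}
In particular $\cN$ is neutral. As $(Kh)_+=\frac12\{-iP_{\sN_i}h,P_{\sN_i}h\}$, it follows that
\begin{equation}\label{norm}
\|Kh\|^2=2\|(Kh)_+\|^2=\|P_{\sN_i}h\|^2 .
\end{equation}
Thus $\cN$ is isometric to $\sL_i$, and $K$ is compact if and only if $P_{\sN_i}\uphar\sL$ is.

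\subsection{Lifts}
\begin{definition}
Let $T\supseteq S_0$ be an operator in $\cH_0$. A \textit{lift} of $T$ is an operator $\wh T\supseteq S$ in $\cH$ with $\dom\wh T=\dom T$ and $P_{\cH_0}\wh T=T$. The operator $T$ is \textit{$S$-closed} if it has a closed lift.
\end{definition}

Put $\Pi\{f,f'\}:=\{f,P_{\cH_0}f'\}$ and $\cX(T):=Q(\gr T)+\cN$. The linear manifold $\gr T\oplus(\{0\}\times\sL)$ contains $\gr S$, so
\begin{equation}\label{X}
\gr T\oplus(\{0\}\times\sL)=\gr S\oplus\cX(T).
\end{equation}

\begin{lemma}\label{lift}
Let $T$ and $T_*$ be extensions of $S_0$ in $\cH_0$.
\begin{enumerate}
\item The formula $\gr\wh T=\gr S\oplus\cP$ is a bijection between the lifts of $T$ and the linear manifolds $\cP$ with $\cP\dotplus\cN=\cX(T)$. The lift is closed if and only if $\cP$ is closed.
\item If $T$ (respectively $-T$) is dissipative, then $\cX(T)$ is a nonnegative (respectively nonpositive) linear manifold in $\cN^\op$, and $\cX(T)^0=\cX(T^h)$. If $\left<T,T_*\right>$ is a dual pair, then $\cX(T)\,\op\,\cX(T_*)$.
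\item If $\pm T$ is dissipative and $\gr S\oplus\cP$ is the graph of a closed lift $\wh T$, then, with the same sign,
\[
d_\pm(\cP)=n_\pm(\wh T)=n_\pm(T)+\dim\sL .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graphs of lifts are the linear manifolds $\cG\supseteq\gr S$ for which $\cG\dotplus(\{0\}\times\sL)$ equals \eqref{X}. Write $\cG=\gr S\oplus\cP$. Then $\cG+(\{0\}\times\sL)=\gr S\oplus(\cP+\cN)$, and $\{0,h\}\in\cG$ if and only if $Kh\in\cP$.

(2) On $\cH_0\times\cH$ we have $[x,y]=[\Pi x,\Pi y]$, and $\Pi$ maps \eqref{X} onto $\gr T$. By \eqref{CS}, $\gr T\,\op\,\gr S_0$. Hence $\cX(T)\,\op\,\gr S$, and $\cX(T)\subseteq\cN^\op$ by \eqref{Nperp}. The set of neutral vectors in \eqref{X} equals both $\gr T^h\oplus(\{0\}\times\sL)$ and $\gr S\oplus\cX(T)^0$. The remaining assertions follow from $[x,y]=[\Pi x,\Pi y]$.

(3) Take the upper sign; the other case is symmetric. Put $\sN=\cH\ominus\ran(\wh T+iI)$. Then $\cK_+\cap\cP^\perp=\{\{\f,i\f\}:\f\in\sN\}$, which gives the first equality. Next,
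\[
\sN\cap\cH_0=\cH_0\ominus\cran(T+iI),\qquad \sN\ominus(\sN\cap\cH_0)=\overline{P_\sN\sL}.
\]
The range of $\wh T+iI$ is closed. It meets $\sL$ trivially, because $(\wh T+iI)f\in\sL$ implies $(T+iI)f=0$. So $P_\sN$ is injective on $\sL$, and $\dim P_\sN\sL=\dim\sL$.
\end{proof}

\begin{lemma}\label{dict}
Let $T,T_*$ be extensions of $S_0$ in $\cH_0$, and let $\cM$ be a maximal nonnegative subspace of $\cK$ such that
\[
(\cM\cap\cN^\op)\dotplus\cN=\cX(T),\qquad(\cM^\op\cap\cN^\op)\dotplus\cN=\cX(T_*).
\]
Then $\gr S\oplus\cM$ is the graph of a maximal dissipative operator $\wt S$ with $\comp\wt S=T$ and $\comp\wt S^*=T_*$. If $\cM=\cM^\op$, then $\wt S$ is selfadjoint.
\end{lemma}
\begin{proof}
By \eqref{Nperp} and Lemma \ref{lift}(1), the intersection of $\gr S\oplus\cM$ with $\cH_0\times\cH$ is the graph of a lift of $T$. In particular it contains no pair $\{0,g\}$ with $g\neq0$. So $\gr S\oplus\cM$ is the graph of a closed dissipative operator $\wt S$, and $\comp\wt S=T$. If $\f\perp\ran(\wt S+iI)$, then $\{\f,i\f\}\in\cK_+\cap\cM^\perp=\{0\}$. Hence $\wt S$ is maximal dissipative. Finally $\gr\wt S^*=\gr S\oplus\cM^\op$, and the same argument gives $\comp\wt S^*=T_*$.
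\end{proof}

\section{Extensions with closed lifts}
We use Douglas' lemma \cite{Doug}: if $F,G$ are bounded operators and $\ran F\subseteq\ran G$, then $F=GZ$ with a bounded $Z$.

\begin{lemma}\label{compl}
Let $\sL,\cE,\cY$ be Hilbert spaces, let $K\in\bB(\sL,\cY)$ be injective with range $\cN$, and let $\Lambda\in\bB(\cE,\cY)$ satisfy
\begin{equation}\label{disj}
\Lambda e\in\cN\ \Longrightarrow\ e=0 .
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\ran\Lambda\dotplus\cN=\cP\dotplus\cN$ for some subspace $\cP$;
\item[\rm(ii)] $\Lambda+K\delta$ is bounded below for some $\delta\in\bB(\cE,\sL)$;
\item[\rm(iii)] $\cE=\cE'\oplus\cE''$, where $\Lambda$ is bounded below on $\cE'$ and $\cN$ contains a subspace of dimension $\dim\cE''$.
\end{enumerate}
Moreover, if the restrictions of $\Lambda$ to two subspaces $\cE_\pm$ of $\cE$ both have these properties, then there is one $\delta\in\bB(\cE,\sL)$ such that $\Lambda+K\delta$ is bounded below on $\cE_+$ and on $\cE_-$.
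\end{lemma}
\begin{proof}
For (ii)$\Rightarrow$(i) take $\cP=\ran(\Lambda+K\delta)$.

(i)$\Rightarrow$(ii). Apply Douglas' lemma to $\Lambda$ and the operator $\{p,h\}\mapsto p-Kh$ on $\cP\times\sL$. We get a bounded $\delta$ such that $\Lambda+K\delta$ maps $\cE$ into $\cP$. This map is injective by \eqref{disj} and onto by (i).

(ii)$\Rightarrow$(iii). Let $E$ be the spectral projection of $(K^*K)^{1/2}$ for $[\varepsilon,\infty)$. Then $\|K-KE\|\le\varepsilon$, so $\Lambda+KE\delta$ is bounded below for small $\varepsilon>0$. Take $\cE'=\ker E\delta$. Then $\dim\cE''\le\dim\ran E=\dim\ran KE$, and $\ran KE$ is a closed part of $\cN$.

We prove the last assertion assuming (iii) for both restrictions. The case $\cE_\pm=\cE$ then gives (iii)$\Rightarrow$(ii). Let $\cE_\pm=\cE'_\pm\oplus\cE''_\pm$ be as in (iii), and let $\cE''$ be the closure of $\cE''_++\cE''_-$.

If $\dim\cE''<\infty$, then $\Lambda\cE_\pm$ are closed, and $\delta=0$ works since $\Lambda$ is injective. Otherwise $\dim\cE''=\max\dim\cE''_\pm$, so $\cN$ contains a subspace $\cN_1$ of this infinite dimension. Choose an isometry $W:\cN_1\times\cE''\to\cN_1$. By Douglas' lemma there is a bounded $\delta$ with
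\[
K\delta e=W\{P_{\cN_1}\Lambda e,P_{\cE''}e\}-P_{\cN_1}\Lambda e .
\]
Then
\[
\|(\Lambda+K\delta)e\|^2=\|\Lambda e\|^2+\|P_{\cE''}e\|^2\ge\|\Lambda e\|^2+\|P_{\cE''_\pm}e\|^2 .
\]
For $e\in\cE_\pm$ the right-hand side dominates a positive multiple of $\|e\|^2$, because $\Lambda$ is bounded below on $\cE'_\pm$.
\end{proof}

\begin{theorem}\label{crit}
For an operator $T\supseteq S_0$ in $\cH_0$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $T$ is $S$-closed;
\item[\rm(ii)] $\gr T=\gr S_0\dotplus\cR_1\dotplus\cR_2$, where $\cR_1,\cR_2$ are operator ranges, $\gr S+\cR_1$ is closed in $\cH^2$, and $\sL_i$ contains a subspace of dimension $\dim\cR_2$.
\end{enumerate}
In particular:
\begin{enumerate}
\item if $\cH$ is separable and $P_{\sN_i}\uphar\sL$ is not compact, then $T$ is $S$-closed if and only if $\gr T=\gr S_0\dotplus\cR$ for some operator range $\cR$;
\item if $P_{\sN_i}\uphar\sL$ is compact, then $T$ is $S$-closed if and only if $\gr T=\gr S_0\dotplus\cR$ for some operator range $\cR$ with $\gr S+\cR$ closed; in that case $\gr S+\cR$ is closed for every operator range $\cR$ complementary to $\gr S_0$ in $\gr T$;
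\item if $\cH$ is separable, $\dim\sL=\infty$ and $S_0$ is closed, then $T$ is $S$-closed if and only if $\gr T$ is an operator range;
\item if $S_0$ is not closed, then no $S$-closed operator is closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $\gr\wh T=\gr S\oplus\cP$ is a closed lift. Then $\Pi$ maps $\gr\wh T$ bijectively onto $\gr T$, and $\gr T=\gr S_0\dotplus\Pi\cP$. So in either of the cases (i), (ii) we can write
\[
\gr T=\gr S_0\dotplus\ran F,\qquad F\in\bB(\cE,\cH_0^2)\ \text{injective}.
\]
For any such $F$ put $\Lambda=QF$. If $\Lambda e\in\cN$, then $Fe$ belongs to $\gr S+(\{0\}\times\sL)$ and to $\cH_0^2$. Hence $Fe\in\gr S_0$ and $e=0$. Thus \eqref{disj} holds, and $\cX(T)=\ran\Lambda\dotplus\cN$.

By Lemma \ref{lift}(1), $T$ is $S$-closed if and only if condition (i) of Lemma \ref{compl} holds. For a subspace $\cE'\subseteq\cE$, the manifold $\gr S+F\cE'=\gr S\oplus\Lambda\cE'$ is closed if and only if $\Lambda$ is bounded below on $\cE'$. The equivalence now follows from Lemma \ref{compl} and \eqref{norm}, with $\cR_1=F\cE'$ and $\cR_2=F\cE''$. (Given $\cR_1,\cR_2$, take for $F$ the row formed by injective operators with these ranges.)

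(1) If $K$ is not compact, then $\ran KE$ in the proof of Lemma \ref{compl} is infinite-dimensional for small $\varepsilon$. So one may take $\cR_1=\{0\}$.

(2) If $K$ is compact, every subspace contained in $\cN$ is finite-dimensional. Condition (iii) of Lemma \ref{compl} then says that $\Lambda$ is bounded below. This applies to every choice of $F$.

(3) By \eqref{X} for $T=S_0$, the manifold $\cN=\cX(S_0)$ is closed. It is infinite-dimensional, so (1) applies. If $\gr T$ is an operator range, take $\cR=(I-P_{\gr S_0})\gr T$. Conversely, $\gr T=\Pi\,\gr\wh T$ is an operator range when $\wh T$ is closed.

(4) If $T$ and $\wh T$ are both closed, then $\Pi:\gr\wh T\to\gr T$ is a homeomorphism. Hence $\gr S_0=\Pi\,\gr S$ is closed.
\end{proof}

\section{Contractive $2\times2$ block operator matrices and extensions of dual pairs}\label{block}
In this section and the next, $\cK$ is an arbitrary Kre\u{\i}n space and $K\in\bB(\sL,\cK)$ is an injective contraction whose range $\cN$ is neutral.

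A \textit{dual pair} in $\cK$ consists of a nonnegative subspace $\cP$ and a nonpositive subspace $\cQ$ with $\cP\,\op\,\cQ$. An \textit{extension} of the pair is a maximal nonnegative subspace $\cM$ with $\cP\subseteq\cM$ and $\cQ\subseteq\cM^\op$. We call the pair \textit{admissible} if
\[
\cP,\cQ\subseteq\cN^\op,\qquad\cP\cap\cN=\cQ\cap\cN=\{0\},
\]
and \textit{balanced} if it is admissible and $\cP^0=\cQ^0$.

The extensions of a dual pair are described by the theorem on contractive matrices \cite{AG,DKW,ShYa}, which we use in the following form. Put
\[
\cK_+^1=P_{\cK_+}\cP,\qquad\cK_-^1=P_{\cK_-}\cQ,\qquad\cK_\pm^2=\cK_\pm\ominus\cK^1_\pm .
\]
There are contractions $A\in\bB(\cK^1_+,\cK^1_-)$, $G\in\bB(\sD_A,\cK^2_-)$ and $M\in\bB(\cK^2_+,\sD_{A^*})$ such that
\begin{equation}\label{PQ}
\begin{array}{l}
\cP=\{f+Af+GD_Af:f\in\cK^1_+\},\\[1mm]
\cQ=\{g+A^*g+M^*D_{A^*}g:g\in\cK^1_-\}.
\end{array}
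\end{equation}
The extensions of $\left<\cP,\cQ\right>$ are exactly the graphs $\cM_X$ of the operators
\begin{equation}\label{UX}
U_X=\begin{bmatrix}A&D_{A^*}M\\ GD_A&-GA^*M+D_{G^*}XD_M\end{bmatrix}:
\begin{array}{c}\cK^1_+\\ \oplus\\ \cK^2_+\end{array}\to
\begin{array}{c}\cK^1_-\\ \oplus\\ \cK^2_-\end{array},
\end{equation}
where $X\in\bB(\sD_M,\sD_{G^*})$ is an arbitrary contraction. In particular, every dual pair has an extension.

The next lemma restates the construction in \cite[Proposition 3.1 and Theorem 6.4]{Arl}, which is related to Na\u{\i}mark's extensions of the second kind \cite{Naimark}. We include the short proof.

\begin{lemma}\label{unit}
Let $\sG_\pm$ be infinite-dimensional subspaces of separable Hilbert spaces $\sH_\pm$, and let $V:\sG_+\to\sG_-$ be unitary. Then there is a unitary $X:\sH_+\to\sH_-$ such that
\[
\ker(P_{\sG_-}X-VP_{\sG_+})=\{0\},\qquad\ker(P_{\sG_+}X^*-V^{-1}P_{\sG_-})=\{0\}.
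\]
\end{lemma}
\begin{proof}
Identify $\sG_+$ and $\sG_-$ with one space $\sG$ by means of $V$, and write $\sH_\pm=\sG\oplus\sH'_\pm$. Choose a densely defined closed symmetric operator $B$ in $\sG$ with $n_\pm(B)=\dim\sH'_\mp$. A suitable orthogonal sum of a selfadjoint operator and of maximal symmetric operators with indices $(1,0)$ and $(0,1)$ will do. Choose unitary operators $W_+:\sH'_+\to\ker(B^*+iI)$ and $W_-:\ker(B^*-iI)\to\sH'_-$. For $f\in\dom B$, $\f\in\ker(B^*-iI)$ and $h\in\sH'_+$ put
\[
u=(B+iI)f+\f+h,\qquad Xu=(B-iI)f+W_+h+W_-\f .
\]
Then $X$ is unitary. If $P_\sG Xu=P_\sG u$, then $2if+\f-W_+h=0$. Von Neumann's decomposition of $\dom B^*$ is direct, so $u=0$. The second kernel is the image of the first under $X$.
\end{proof}

\begin{proposition}\label{exact}
Let $\cK$ be separable and $\dim\sL=\infty$. Let $\left<\cP,\cQ\right>$ be an admissible dual pair with an extension $\cM_1$ such that $\cN\subseteq\cM_1\cap\cM_1^\op$ and
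\begin{equation}\label{sat}
\overline{\cP+\cQ}\cap\cM_1=\cP,\qquad\overline{\cP+\cQ}\cap\cM_1^\op=\cQ .
\end{equation}
Then the pair has an extension $\cM$ with
\[
\cM\cap\cN^\op=\cP,\qquad\cM^\op\cap\cN^\op=\cQ .
\]
If $\cP=\cQ$, one can achieve $\cM=\cM^\op$.
\end{proposition}
\begin{proof}
Write $\cM_1=\cM_{X_1}$.

\textbf{Step 1.} \textit{The operators $D_M$ and $D_{G^*}$ are injective.}
Let $a\in\cK^2_+$ and $D_Ma=0$, so that $M^*Ma=a$. By \eqref{UX},
\[
x:=a+D_{A^*}Ma-GA^*Ma\in\cM_1 .
\]
Choose $g_n\in\cK^1_-$ with $D_{A^*}g_n\to Ma$. Add the two vectors in \eqref{PQ} that correspond to $f=-A^*g_n$ and $g=g_n$. Since $D_AA^*=A^*D_{A^*}$, their sum is
\[
M^*D_{A^*}g_n+D_{A^*}^2g_n-GA^*D_{A^*}g_n,
\]
and it tends to $x$. By \eqref{sat}, $x\in\cP$. Hence $a=x_+\in\cK^1_+$, and $a=0$. The same argument applied to $U_{X_1}^*$ shows that $D_{G^*}$ is injective.

Thus $\sD_M=\cK_+^2$ and $\sD_{G^*}=\cK^2_-$. The operators
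\[
R_+:=D_MP_{\cK^2_+}\uphar\cK_+,\qquad R_-:=D_{G^*}P_{\cK^2_-}\uphar\cK_-
\]
have kernels $\cK^1_+$ and $\cK^1_-$.

\textbf{Step 2.} \textit{The action of $X_1$ on the image of $\cN$.}
For $\nu\in\cN$ we have $U_{X_1}\nu_+=\nu_-$ and $U_{X_1}^*\nu_-=\nu_+$. So, for every contraction $X$ and all $a\in\cK_+$, $b\in\cK_-$,
\begin{equation}\label{pair}
\begin{array}{l}
[a+U_Xa,\nu]=((U_{X_1}-U_X)a,\nu_-)=((X_1-X)R_+a,R_-\nu_-),\\[1mm]
[U_X^*b+b,\nu]=((U_X^*-U_{X_1}^*)b,\nu_+)=((X^*-X_1^*)R_-b,R_+\nu_+).
\end{array}
\end{equation}
Let $\nu\ne0$ and put $u=R_+\nu_+$, $v=R_-\nu_-$. If $u=0$, then $\nu_+\in\cK^1_+$ and $\nu=\nu_++U_{X_1}\nu_+\in\cP$, contrary to admissibility. So $u\ne0$, and likewise $v\neq0$. Taking $a=\nu_+$ in \eqref{pair} and using $\|\nu_+\|=\|\nu_-\|$, we obtain
\[
\RE((X_1-X)u,v)=\|\nu_+\|^2-\RE(U_X\nu_+,\nu_-)\ge0
\]
for every contraction $X$. Therefore $\RE(X_1u,v)\ge\|u\|\|v\|$, which forces $X_1u=\|u\|\|v\|^{-1}v$.

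Let $\sG_\pm$ be the closure of $\{R_\pm\nu_\pm:\nu\in\cN\}$. We have shown that $\sG_\pm$ are infinite-dimensional and that $V:=X_1\uphar\sG_+$ maps $\sG_+$ isometrically onto $\sG_-$. Since $X_1$ is a contraction, $X_1^*\uphar\sG_-=V^{-1}$. Consequently
\begin{equation}\label{V}
P_{\sG_-}X_1=VP_{\sG_+},\qquad P_{\sG_+}X_1^*=V^{-1}P_{\sG_-}.
\end{equation}

\textbf{Step 3.} \textit{The choice of $X$.}
Take the unitary $X:\cK^2_+\to\cK^2_-$ given by Lemma \ref{unit} and put $\cM=\cM_X$. By \eqref{pair} and \eqref{V},
\[
a+U_Xa\in\cN^\op\iff(VP_{\sG_+}-P_{\sG_-}X)R_+a=0\iff a\in\cK^1_+ .
\]
Thus $\cM\cap\cN^\op=\cP$. The second line of \eqref{pair} gives $\cM^\op\cap\cN^\op=\cQ$ in the same way. If $\cP=\cQ$, this subspace is neutral. Then $A$ is unitary, $M=0$, $G=0$, and $U_X=A\oplus X$ is unitary.
\end{proof}

\section{Perturbations of dual pairs}\label{pert}
We now move $\cP$ and $\cQ$ along $\cN$, keeping $\cP+\cN$ and $\cQ+\cN$ fixed. The first move makes the pair balanced, and the second produces \eqref{sat}.

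Let $\left<\cP,\cQ\right>$ be an admissible dual pair. Define
\begin{equation}\label{Lam}
\cE=\cP^0\times(\cP\ominus\cP^0)\times(\cQ\ominus\cQ^0),\qquad\Lambda\{z,p,q\}=z+p+q .
\end{equation}
Let $\cE_+$ and $\cE_-$ be the subspaces of $\cE$ given by $q=0$ and by $p=0$, respectively. For $\delta\in\bB(\cE,\sL)$ put
\[
\Lambda_\delta=\Lambda+K\delta,\qquad\cP_\delta=\Lambda_\delta\cE_+,\qquad\cQ_\delta=\Lambda_\delta\cE_- .
\]

\begin{lemma}\label{bal}
Suppose $\cP^0+\cN=\cQ^0+\cN$. Then $\Lambda$ satisfies \eqref{disj}, and for every $\delta$
\begin{equation}\label{same}
\cP_\delta\dotplus\cN=\cP\dotplus\cN,\qquad\cQ_\delta\dotplus\cN=\cQ\dotplus\cN .
\end{equation}
If $\cP_\delta$ and $\cQ_\delta$ are closed, they form a balanced dual pair. This is the case for at least one $\delta$. If $\cP$ and $\cQ$ are neutral, then $\cP_\delta=\cQ_\delta$.
\end{lemma}
\begin{proof}
Suppose $z+p+q\in\cN$. Then $[p,p]=[z+p+q,p]=0$, so $p\in\cP^0$ and $p=0$. Likewise $q=0$, and then $z\in\cP\cap\cN=\{0\}$. This proves \eqref{disj}. The equalities \eqref{same} follow from \eqref{disj} and the hypothesis.

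Since $\ran\Lambda\subseteq\cN^\op$ and $\cN$ is neutral, $[\Lambda_\delta e,\Lambda_\delta e']=[\Lambda e,\Lambda e']$. So $\cP_\delta$ is nonnegative, $\cQ_\delta$ is nonpositive, $\cP_\delta\,\op\,\cQ_\delta$, and
$\cP_\delta^0=\cQ_\delta^0=\Lambda_\delta(\cE_+\cap\cE_-)$.
By \eqref{same} with $\delta=0$, both restrictions $\Lambda\uphar\cE_\pm$ satisfy condition (i) of Lemma \ref{compl}. That lemma provides a $\delta$ for which $\cP_\delta$ and $\cQ_\delta$ are closed. If $\cP$ and $\cQ$ are neutral, then $\cE_+=\cE_-$.
\end{proof}

\begin{lemma}\label{sep}
Let $\cK$ be separable and $\dim\sL=\infty$. Let $\Lambda\in\bB(\cE,\cK)$ satisfy \eqref{disj}, and let $\cC_\pm$ be subspaces of $\cK$ such that
\[
\ran(\Lambda+K\delta)\cap\cC_\pm=\{0\}\quad\text{whenever }\|\delta\|\le1/2 .
\]
Then there is a $\delta$ with $\|\delta\|\le1/2$ and $\cran(\Lambda+K\delta)\cap\cC_\pm=\{0\}$.
\end{lemma}
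\begin{proof}
We use the following observation. Let $L\in\bB(\cE,\cK)$, and let $\Omega\ne\emptyset$ be a bounded closed convex set disjoint from $\ran L$. Then for all $c,\eta>0$ there is $y\in\cK$ with
\begin{equation}\label{HB}
\|L^*y\|\le\eta,\qquad\RE(x,y)\ge c\quad(x\in\Omega).
\end{equation}
Indeed, the weakly compact convex set $\{Le:\|e\|\le c/\eta\}$ can be strictly separated from $\Omega$. This gives $y$ with $(c/\eta)\|L^*y\|<\inf_{x\in\Omega}\RE(x,y)$, and we normalize $y$ so that the infimum equals $c$.

We may assume that $\cC_+\cup\cC_-\ne\{0\}$. By separability, $(\cC_+\cup\cC_-)\setminus\{0\}$ is the union of a sequence $\Omega_1,\Omega_2,\dots$, where each $\Omega_n$ is a closed ball of $\cC_+$ or of $\cC_-$ not containing $0$. Starting from $\delta_0=0$, we construct $\delta_n$ and $y_n$ such that
\begin{equation}\label{ind}
\begin{array}{l}
\|\delta_n-\delta_{n-1}\|\le2^{-n-1},\qquad\ran(\Lambda+K\delta_n)\perp y_1,\dots,y_n,\\[1mm]
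\RE(x,y_n)\ge1\quad(x\in\Omega_n).
\end{array}
\end{equation}

Suppose the first $n-1$ steps are done, and put $L=\Lambda+K\delta_{n-1}$ and $\eta=2^{-n-2}$. Since $\dim\sL=\infty$, there is a unit vector $h\in\sL$ with $Kh\perp y_1,\dots,y_{n-1}$. By \eqref{disj}, $Kh\notin\ran L$. Since $\|\delta_{n-1}\|\le1/2$, we also have $\Omega_n\cap\ran L=\emptyset$. Apply \eqref{HB} first to $\{Kh\}$ and then to $\Omega_n$. We obtain $u,v$ with $\|L^*u\|\le\eta$, $\|L^*v\|\le\eta$ and
\[
\RE(Kh,u)\ge1,\qquad\inf_{x\in\Omega_n}\RE(x,v)\ge1+\sup_{x\in\Omega_n}|(x,u)| .
\]
At least one of the two vectors $v\pm u$ satisfies $|(Kh,v\pm u)|\ge1$; call it $y_n$. Then $\|L^*y_n\|\le2\eta$ and $\RE(x,y_n)\ge1$ on $\Omega_n$. Set
\[
\delta_ne=\delta_{n-1}e-\frac{(Le,y_n)}{(Kh,y_n)}\,h .
\]
Then $\|\delta_n-\delta_{n-1}\|\le2\eta$. The vector
\[
(\Lambda+K\delta_n)e=Le-\frac{(Le,y_n)}{(Kh,y_n)}\,Kh
\]
is orthogonal to $y_n$ by construction, and to $y_1,\dots,y_{n-1}$ because $Le$ and $Kh$ are. This proves \eqref{ind}.

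The limit $\delta=\lim\delta_n$ has norm at most $1/2$, and $\cran(\Lambda+K\delta)$ is orthogonal to every $y_n$. Hence this subspace meets no $\Omega_n$.
\end{proof}

\begin{theorem}\label{geom}
Let $\left<\cP,\cQ\right>$ be a balanced dual pair with $d_+(\cP)=d_-(\cQ)=\dim\sL$. Then there is a maximal nonnegative subspace $\cM$ such that
\begin{equation}\label{goal}
(\cM\cap\cN^\op)\dotplus\cN=\cP\dotplus\cN,\qquad(\cM^\op\cap\cN^\op)\dotplus\cN=\cQ\dotplus\cN .
\end{equation}
If $\cP=\cQ$, one can achieve $\cM=\cM^\op$.
\end{theorem}
\begin{proof}
\textbf{Step 1.} \textit{Separable $\cK$ and $\dim\sL=\infty$.}
Here we do not use the assumption on $d_\pm$. We prove the more precise statement that
\begin{equation}\label{quant}
\cM\cap\cN^\op=(I+K\delta_+)\cP,\qquad\cM^\op\cap\cN^\op=(I+K\delta_-)\cQ
\end{equation}
for some $\cM$ and some $\delta_+\in\bB(\cP,\sL)$, $\delta_-\in\bB(\cQ,\sL)$ of norm at most $1/2$. Clearly \eqref{quant} implies \eqref{goal}.

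The closures of $\cP+\cN$ and $\cQ+\cN$ form a dual pair. Fix an extension $\cM_1$ of it and put
\[
\cC_+=\cM_1\ominus\cP,\qquad\cC_-=\cM_1^\op\ominus\cQ .
\]
Since $\cP^0=\cQ^0$, the operator \eqref{Lam} maps $\cE_+$ and $\cE_-$ isometrically onto $\cP$ and $\cQ$. So for $\|\delta\|\le1/2$ we have $\cP_\delta=(I+K\delta_+)\cP$ and $\cQ_\delta=(I+K\delta_-)\cQ$ with $\|\delta_\pm\|\le1/2$. These manifolds are closed. By Lemma \ref{bal} they form a balanced pair, and $\cM_1$ is an extension of it. The operators $I+P_\cP K\delta_+$ in $\cP$ and $I+P_\cQ K\delta_-$ in $\cQ$ are invertible, whence
\begin{equation}\label{dec}
\cM_1=\cP_\delta\dotplus\cC_+,\qquad\cM_1^\op=\cQ_\delta\dotplus\cC_- .
\end{equation}

Suppose $p+q\in\cC_+$ with $p\in\cP_\delta$ and $q\in\cQ_\delta$. Then $q\in\cM_1\cap\cQ_\delta$ is neutral, so $q\in\cQ_\delta^0=\cP_\delta^0$. By \eqref{dec}, $p+q=0$. The same argument applies to $\cC_-$. As $\ran\Lambda_\delta=\cP_\delta+\cQ_\delta$, the hypotheses of Lemma \ref{sep} are fulfilled. Hence for some $\delta$ with $\|\delta\|\le1/2$
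\[
\overline{\cP_\delta+\cQ_\delta}\cap\cC_\pm=\{0\}.
\]
In view of \eqref{dec}, this is condition \eqref{sat} for $\left<\cP_\delta,\cQ_\delta\right>$. Proposition \ref{exact} now gives \eqref{quant}. If $\cP=\cQ$, then $\cP_\delta=\cQ_\delta$, and we get $\cM=\cM^\op$.

\textbf{Step 2.} \textit{Arbitrary $\cK$ and infinite $\kappa:=\dim\sL$.}
The contraction $N=(KK^*)^{1/2}$ has range $\cN$, and $\dim\cN=\kappa$. Every vector lies in a separable subspace that reduces the four selfadjoint operators $J$, $N$, $P_\cP$, $P_\cQ$. So $\cK$ is an orthogonal sum of such subspaces $\cK^{(j)}$. Put $\cN_j=N\cK^{(j)}$, $\cP_j=\cP\cap\cK^{(j)}$ and $\cQ_j=\cQ\cap\cK^{(j)}$. The pair $\left<\cP_j,\cQ_j\right>$ in $\cK^{(j)}$ is balanced with respect to $\cN_j$.

Call $j$ \textit{trivial} if $\cN_j=\{0\}$ and $d_+(\cP_j)=d_-(\cQ_j)=0$ in $\cK^{(j)}$. By hypothesis there are at most $\kappa$ nontrivial indices. We merge them into countable groups, each with an infinite-dimensional part of $\cN$. If $\kappa=\aleph_0$, take a single group. If $\kappa>\aleph_0$, there are exactly $\kappa$ indices with $\cN_j\neq\{0\}$. Split them into $\kappa$ countably infinite groups and distribute the other nontrivial indices, at most one to each group. After merging, all summands are still separable, and $\dim\cN_j=\infty$ for every nontrivial $j$.

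For nontrivial $j$ apply Step 1 with $N\uphar\overline{\cN_j}$ in place of $K$. This gives $\cM_j$ and $\delta^{(j)}_\pm$. For trivial $j$ we have $\cQ_j=\cP_j^\op$ in $\cK^{(j)}$, and we put $\cM_j=\cP_j$ and $\delta_\pm^{(j)}=0$. Let $\cM=\bigoplus\cM_j$ and $\delta_\pm=\bigoplus\delta_\pm^{(j)}$. Then $\cM$ is maximal nonnegative, $\cM^\op=\bigoplus\cM_j^\op$ and $\cN^\op=\bigoplus\cN_j^\op$. Since $\|N\delta^{(j)}_\pm\|\le1/2$ for all $j$, we obtain
\[
\cM\cap\cN^\op=(I+N\delta_+)\cP,\qquad\cM^\op\cap\cN^\op=(I+N\delta_-)\cQ .
\]
This gives \eqref{goal}. If $\cP=\cQ$, then $\cM_j=\cM_j^\op$ for every $j$, so $\cM=\cM^\op$.

\textbf{Step 3.} \textit{Finite $\dim\sL$.}
Now $\cP+\cN$ is a nonnegative subspace with $d_+(\cP+\cN)=d_+(\cP)-\dim\sL=0$, so it is maximal nonnegative. Likewise $\cQ+\cN$ is maximal nonpositive. Hence $\cQ+\cN=(\cP+\cN)^\op$. Put $\cK'=\cK\ominus(\cN\oplus J\cN)$. Then $\cN^\op=\cK'\oplus\cN$, and
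\[
\cP+\cN=\cP'\oplus\cN,\qquad\cQ+\cN=\cQ'\oplus\cN,\qquad\cP',\cQ'\subseteq\cK' .
\]
The operator equal to $I$ on $\cK'$ and to $J$ on $\cN\oplus J\cN$ is unitary and commutes with $J$. Applying it, we see that $\cM=\cP'\oplus J\cN$ is maximal nonnegative and $\cM^\op=\cQ'\oplus J\cN$. This $\cM$ has the required properties.
\end{proof}

\section{Compressions of selfadjoint and maximal dissipative extensions}
\begin{theorem}\label{main}
Let $S$ be a closed symmetric operator in a Hilbert space $\cH=\cH_0\oplus\sL$ with $\dom S\subseteq\cH_0$, and let $T,T_*$ be operators in $\cH_0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a maximal dissipative extension $\wt S$ of $S$ in $\cH$ such that
\[
\comp\wt S=T,\qquad\comp\wt S^*=T_*;
\]
\item[\rm(ii)] $T$ and $T_*$ are extensions of $S_0=P_{\cH_0}S$, and
\begin{enumerate}
\item[\rm(a)] $\left<T,T_*\right>$ is a dual pair, and $T$ and $-T_*$ are dissipative;
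\item[\rm(b)] $T^h=T_*^h$;
\item[\rm(c)] $T$ and $T_*$ are $S$-closed;
\item[\rm(d)] $n_+(T)+\dim\sL=n_-(T_*)+\dim\sL=\dim\sL$.
\end{enumerate}
\end{enumerate}
If these conditions hold and $T=T_*$, then $\wt S$ can be chosen selfadjoint.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The operator $-\wt S^*$ is maximal dissipative. By \eqref{CS}, both $\wt S^h$ and $(\wt S^*)^h$ have the graph $\gr\wt S\cap\gr\wt S^*$. In particular $S\subseteq\wt S^*$, so $T$ and $T_*$ extend $S_0$. Compression commutes with passing to the Hermitian part, which gives (b). Condition (a) is clear.

The restrictions $\wh T$ and $\wh T_*$ of $\wt S$ and $\wt S^*$ to the vectors of their domains lying in $\cH_0$ are closed lifts of $T$ and $T_*$. This gives (c). Further,
\[
\ran(\wh T+iI)=\ker P_\sL(\wt S+iI)^{-1}=\big((\wt S^*-iI)^{-1}\sL\big)^\perp ,
\]
so $n_+(\wh T)=\dim\sL$. Similarly $n_-(\wh T_*)=\dim\sL$. Now (d) follows from Lemma \ref{lift}(3).

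(ii)$\Rightarrow$(i). By (c) and Lemma \ref{lift}(1) there are subspaces $\cP,\cQ$ with
\[
\cP\dotplus\cN=\cX(T),\qquad\cQ\dotplus\cN=\cX(T_*).
\]
By (a) and Lemma \ref{lift}(2) they form an admissible dual pair in $\cK$. By (b),
\[
\cP^0+\cN=\cX(T^h)=\cX(T_*^h)=\cQ^0+\cN .
\]
Lemma \ref{bal} therefore allows us to assume that the pair is balanced. If $T=T_*$, then $\cX(T)$ is neutral, and the same lemma allows us to assume $\cP=\cQ$. By (d) and Lemma \ref{lift}(3), $d_+(\cP)=d_-(\cQ)=\dim\sL$. It remains to apply Theorem \ref{geom} and Lemma \ref{dict}.
\end{proof}

\begin{remark}
Suppose $\cH_0=\cdom S$ and (a) holds. Then $T$ and $T_*$ are restrictions of $S_0^*$, and (b) is equivalent to
\[
\dom T^h=\dom T_*^h=\dom T\cap\dom T_* .
\]
This is the hypothesis of \cite[Theorem 8.4]{Arl}.
\end{remark}

\begin{corollary}\label{single}
Let $\cH$ be separable and $\dim\sL=\infty$. The compressions of selfadjoint (respectively maximal dissipative) extensions of $S$ are exactly the $S$-closed symmetric (respectively dissipative) extensions of $S_0$. If $S$ is regular, they are exactly the symmetric (respectively dissipative) extensions of $S_0$ whose graphs are operator ranges.
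\end{corollary}
\begin{proof}
Necessity is contained in Theorem \ref{main}. Conversely, let $T$ be dissipative with a closed lift $\wh T$, and put $T_*=T^h$. Then $\wh T^h$ is a closed lift of $T_*$, and (a), (b) follow from \eqref{CS}. Condition (d) holds automatically. If $T$ is symmetric, then $T_*=T$. The last assertion follows from Theorem \ref{crit}(3).
\end{proof}

\begin{corollary}\label{nonreg}
\begin{enumerate}
\item If $S$ is not regular, then no maximal dissipative extension of $S$, and in particular no selfadjoint one, has a closed compression.
\item Let $S$ be arbitrary, and let $T,T_*$ be closed extensions of $S_0$ satisfying {\rm(a)}, {\rm(b)} and {\rm(d)}. Then $T$ and $T_*$ are the closures of $\comp\wt S$ and $\comp\wt S^*$ for some maximal dissipative extension $\wt S$ of $S$. If $T=T_*$, then $\wt S$ can be chosen selfadjoint.
\end{enumerate}
\end{corollary}
\begin{proof}
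(1) follows from Theorem \ref{main} and Theorem \ref{crit}(4).

(2) Put $\cR=\gr T\cap(\gr S_0)^\perp$ and define $T'$ by $\gr T'=\gr S_0\oplus\cR$. Define $T'_*$ in the same way. The closures of $T'$ and $T'_*$ are $T$ and $T_*$, so (a) and (d) hold for $T',T_*'$. Since $\cR\subseteq\cH_0^2$, it is orthogonal to $\gr S$. Hence $\gr S+\cR$ is closed, and $T'$ is $S$-closed by Theorem \ref{crit}. The same holds for $T_*'$. Finally,
\[
\gr(T')^h=\gr S_0\oplus\big(\gr T^h\cap(\gr S_0)^\perp\big),
\]
and similarly for $T_*'$. So (b) holds too, and Theorem \ref{main} applies.
\end{proof}

The next example shows that both alternatives (1) and (2) of Theorem \ref{crit} occur for non-regular operators, and that they lead to different answers.

\begin{example}
Let $B\ge I$ be an unbounded selfadjoint operator in a separable Hilbert space $\sH$. Take two copies $\cH_0$ and $\sL$ of $\sH$ and put $S(f\oplus0)=0\oplus Bf$ for $f\in\dom B$. Then $S_0$ is the zero operator on $\dom B$, and its symmetric extensions are the zero operators on linear manifolds $\cD\supseteq\dom B$. By \eqref{norm},
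\[
\|P_{\sN_i}h\|^2=\inf_{f\in\dom B}\big(\|f\|^2+\|Bf-h\|^2\big)=((I+B^2)^{-1}h,h).
\]
So $P_{\sN_i}\uphar\sL$ is compact if and only if $B^{-1}$ is. For a linear manifold $\cR\subseteq\sH$, the manifold $\gr S+(\cR\times\{0\})$ can be identified with $\{\{r+B^{-1}g,g\}:r\in\cR,\ g\in\sH\}$. It is closed if and only if $\cR$ is closed.

Consequently the zero operator on $\cD$ is the compression of a selfadjoint extension of $S$ if and only if $\cD=\dom B\dotplus\cR$, where
\begin{itemize}
\item $\cR$ is an operator range, if $B^{-1}$ is not compact;
\item $\cR$ is a subspace, if $B^{-1}$ is compact.
\end{itemize}
By a theorem of von Neumann (see \cite{FW}) there is a unitary $W$ with $\dom B\cap W\dom B=\{0\}$. The operator range $W\dom B$ is not closed. By Theorem \ref{crit}(1),(2), the manifold $\cD=\dom B\dotplus W\dom B$ is the domain of such a compression if and only if $B^{-1}$ is not compact.
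\end{example}

\section{Compressions of exit space extensions}
A closed symmetric operator in $\cH_0$, regarded as an operator in $\cH_0\oplus\ell^2$, is regular. Theorems \ref{main} and \ref{crit}(3) and Corollary \ref{single} therefore give the following.

\begin{theorem}\label{exit}
Let $S_0$ be a closed symmetric operator in a separable Hilbert space $\cH_0$, not necessarily densely defined. Let $T,T_*$ be extensions of $S_0$ in $\cH_0$.
\begin{enumerate}
\item The operator $T$ is the compression of a selfadjoint extension of $S_0$ in $\cH_0\oplus\ell^2$ if and only if $T$ is symmetric and $\gr T$ is an operator range.
\item The operators $T,T_*$ are the compressions of a maximal dissipative extension of $S_0$ in $\cH_0\oplus\ell^2$ and of its adjoint if and only if conditions {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold and both graphs are operator ranges.
\end{enumerate}
\end{theorem}

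Operators whose graphs are operator ranges are called semiclosed, see \cite{Kaufman}. Taking $\dom S_0=\{0\}$, we obtain the counterpart of the theorems of Stenger and Nudelman in infinite codimension: \textit{the compressions on $\cH_0$ of the selfadjoint (maximal dissipative) operators in $\cH_0\oplus\ell^2$ are precisely the semiclosed symmetric (dissipative) operators in $\cH_0$.}

\begin{remark}\label{gap}
The perturbation in Section \ref{pert} cannot be omitted, even for closed $T,T_*$ in Theorem \ref{exit}. Let $S_0$ be densely defined with infinite deficiency indices, and let $\cK^\circ$ be its Kre\u{\i}n space in $\cH_0^2$. In $\cH_0\oplus\ell^2$ we then have $\cK=\cK^\circ\oplus\cN\oplus J\cN$. Identify $\cK^\circ_\pm$ with $\sH\oplus\dC$, where $\sH$ is infinite-dimensional and separable.

Choose a selfadjoint contraction $A$ in $\sH$ such that $D_A$ is injective and has non-closed range, and a unit vector $e\notin\ran D_A$. Define $\cP,\cQ\subseteq\cK^\circ$ by \eqref{PQ} with $\cK^1_\pm=\sH$ and $G=M^*=(\cdot,e):\sH\to\dC$. (Dual definite subspaces with a unique maximal extension are studied in \cite{KKS}.) Since $|(D_Af,e)|<\|D_Af\|$ for $f\neq0$, we have $\cP^0=\cQ^0=\{0\}$. So the closed operators with graphs $\gr S_0\oplus\cP$ and $\gr S_0\oplus\cQ$ satisfy the conditions of Theorem \ref{exit}(2).

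However, the vector $a=1\in\dC\subset\cK^\circ_+$ satisfies $D_Ma=0$. By \eqref{UX}, every extension of $\left<\cP,\cQ\right>$ in $\cK$ contains the vector $a+D_Ae-GAe\in\cK^\circ$. This vector lies in $\cN^\op$ but not in $\cP+\cN$. Thus no extension of the pair $\left<\cP,\cQ\right>$ itself satisfies \eqref{goal}.

The construction in the proof of \cite[Theorem 8.4]{Arl} seeks an extension of exactly this unperturbed pair, so it cannot cover the example. The operator $X_0$ in Step 3 of that proof need not be a contraction. The statement of that theorem is nevertheless true, being a special case of Theorem \ref{main} and Theorem \ref{crit}(3).
\end{remark}

\end{document}
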